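\documentclass[paper=A4,oneside]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathfrak{I}}

\title{Martin's recursion and the positivity of hyperbolic sigma models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every positive integer $n$, we attach a weight to each multigraph by splitting off its vertices at random, using an averaged form of Martin's recursion. We prove that these weights are the coefficients of the partition function of the sigma model with target $\HH^{0|2n}$. All coefficients are therefore non-negative, and the model is equivalent to Poisson percolation conditioned to survive the splitting. This solves, for all purely fermionic targets, the problem of finding probabilistic representations of hyperbolic spin systems beyond the arboreal gas ($n=1$). We identify the two-point function with a connection probability, show that rigid clusters are superpositions of $n$ independent spanning trees, and prove exponential decay up to couplings of order $n$.
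\end{abstract}

\tableofcontents

\section{Introduction}

All graphs below are finite and undirected, and they may have parallel edges and self-loops. An integer $n\geq1$ is fixed throughout.

Let $v$ be a vertex of a graph $G$, without self-loops and of degree $d\leq 2n$. We give $v$ exactly $2n$ \emph{slots}: one for each of its edges, and $2n-d$ \emph{blanks}. A \emph{transition} at $v$ is a perfect matching $\tau$ of the slots. It determines a smaller graph $G_\tau$: delete $v$ and its edges, and insert a new edge $ab$ whenever $\tau$ matches two edges $va$ and $vb$. Pairs that contain a blank leave no trace. Our subject is the recursion
\begin{equation}\label{eq:rec}
 w(G)=\frac{1}{(2n-1)!!}\sum_{\tau} w(G_\tau),
\end{equation}
an average over all transitions at $v$. Without blanks, and up to the prefactor, this is the recursion of Martin \cite{Martin} and Las Vergnas \cite{LV} for circuit partitions.

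\begin{definition}\label{def:w}
The \emph{weight} $w(G)\in[0,1]$ is given by three rules:
\begin{enumerate}
\item $w(G)=1$ if $G$ has no vertices.
\item $w(G)=0$ if $G$ has a self-loop, or if $G$ has vertices and all of them have degree greater than $2n$.
\item In all other cases, choose a vertex of degree at most $2n$ and apply \eqref{eq:rec}.
\end{enumerate}
\end{definition}

These rules describe an experiment, which we call \emph{random splitting}. Vertices are removed one at a time, each by a uniformly random transition. The experiment \emph{succeeds} if it reaches rule 1, and it \emph{fails} if it reaches rule 2. The weight is the probability of success.

For $n=1$ nothing is random: $w(G)=1$ for forests and $w(G)=0$ otherwise. For $n=2$, a single edge has weight $1$. A double edge has weight $2/3$, since one of the three transitions creates a self-loop. At a corner of the triangle, one transition gives a double edge and two give a single edge, so that
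\[
 w(K_3)=\frac13\cdot\frac23+\frac23\cdot 1=\frac89 .
\]

\begin{theorem}\label{thm:weights}
The weights have the following properties:
\begin{enumerate}
\item $w(G)$ does not depend on the vertices chosen in rule 3.
\item $w(G+e)\leq w(G)$ for every additional edge $e$.
\item $w(G)>0$ if and only if the edges of $G$ can be partitioned into $n$ forests.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections~\ref{sec:pos}, \ref{sec:two} and \ref{sec:rigid}, respectively.

\subsection{Hyperbolic spins}

Let $V$ be a finite set. For each $i\in V$, take anticommuting generators $\xi_i^1,\eta_i^1,\ldots,\xi_i^n,\eta_i^n$ of a real Grassmann algebra, and abbreviate $\xi_i\eta_j=\sum_c\xi_i^c\eta_j^c$. A \emph{spin} in the hyperbolic superspace $\HH^{0|2n}$ is a triple $u_i=(z_i,\xi_i,\eta_i)$ with $z_i=\sqrt{1-2\xi_i\eta_i}$. The root stands for its Taylor series, which terminates. The inner product
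\[
 u_i\cdot u_j=-z_iz_j-\xi_i\eta_j-\xi_j\eta_i
\]
satisfies $u_i\cdot u_i=-1$. We set
\[
 s_{ij}=1+u_i\cdot u_j,\qquad s^G=\prod_{ij\in E(G)}s_{ij},
\]
where $G$ is a graph with vertex set $V$. The integral over one spin is
\begin{equation}\label{eq:int}
 \int\dd u_i\,F=\frac{1}{(2n-1)!!}\,D_i\Big(\frac{F}{z_i}\Big),
 \qquad D_i=\prod_{c=1}^n\partial_{\eta_i^c}\partial_{\xi_i^c},
\end{equation}
so $D_i$ extracts the coefficient of $\prod_c\xi_i^c\eta_i^c$. A bare integral sign means integration over all spins. Given couplings $\beta_{ij}=\beta_{ji}\geq0$ for $i\neq j$, the \emph{$\HH^{0|2n}$ model} has partition function and expectations\footnote{An external field is the same as one more vertex, see Remark~\ref{rem:field}.}
\[
 Z=\int\exp\Big(\sum_{\{i,j\}}\beta_{ij}s_{ij}\Big),\qquad
 \langle F\rangle=\frac1Z\int F\exp\Big(\sum_{\{i,j\}}\beta_{ij}s_{ij}\Big).
\]

For $n=1$, it was discovered in \cite{CJSSS} that $Z$ generates spanning forests. The resulting dictionary between spins and random forests, the \emph{arboreal gas}, was used to show that trees do not percolate in the plane \cite{BCHS} and that they do percolate at large coupling in higher dimensions \cite{BCH}. Similarly, the $\HH^{2|2}$ model \cite{Zirnbauer} describes a reinforced random walk \cite{ST}. In their survey \cite{BH}, Bauerschmidt and Helmuth raise the problem of finding probabilistic representations for the other targets $\HH^{k|2m}$.

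The closest work for general $n$ is Crawford's \cite{Crawford}. He studies the $\HH^{2|2n+2}$ models, which reduce to $\HH^{0|2n}$ by supersymmetric localization. He proves that $Z$ is a polynomial of degree $n$ in each coupling and that it increases in each coupling. In horospherical coordinates, $Z$ is an ordinary integral of a positive function. These facts do not decide the signs of the coefficients of $Z$, and to our knowledge no positive expansion was known for general $n$. The question also matters in physics, where Klebanov \cite{Klebanov} has predicted a new critical point for the lattice model with $n=2$ in three dimensions.

Our main result determines all coefficients. If a graph $G$ on $V$ without self-loops has $m_{ij}$ edges between $i$ and $j$, we write $\beta^G/G!=\prod_{\{i,j\}}\beta_{ij}^{m_{ij}}/m_{ij}!$.

\begin{theorem}\label{thm:main}
For every $n\geq1$ and every graph $G$ on $V$, we have $\int s^G=w(G)$. Hence
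\begin{equation}\label{eq:Z}
 Z=\sum_G w(G)\frac{\beta^G}{G!},
\end{equation}
summed over all graphs on $V$ without self-loops. In particular, all coefficients of $Z$ are non-negative.
\end{theorem}

So the derivatives of $Z$ of every order are non-negative for $\beta\geq0$, and
\[
 \PP(G)=\frac{w(G)}{Z}\,\frac{\beta^G}{G!}
\]
is a probability measure. It has a direct description. Draw a \emph{Poisson graph}, in which the $m_{ij}$ are independent Poisson variables with means $\beta_{ij}$. Then $\PP$ is the law of this graph, conditioned on the success of random splitting. For $n=1$ we recover the arboreal gas.

\subsection{Correlations}

Every correlation of inner products is an expectation under $\PP$ (Corollary~\ref{cor:dict}). For the two-point function
\[
 C_{ij}=\langle -u_i\cdot u_j\rangle
\]
we can say more. Place a token on $i$, and amend the splitting as long as the token sits on a vertex other than $j$:
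\begin{itemize}
\item Only \emph{admissible} vertices may be removed. These are the $v\neq j$ of degree at most $2n$, where the token adds one to the degree of its vertex. If there is none, the experiment fails.
\item When the vertex $v$ with the token is removed, the token occupies one of the blanks. If that slot is matched with an edge $va$, the token moves to $a$. Otherwise it is lost.
\end{itemize}
Once the token has reached $j$ or is lost, the splitting continues as before.

\begin{theorem}\label{thm:two}
Apply the splitting with a token to the Poisson graph. Then
\[
 C_{ij}=\Pr\big(\text{the token reaches $j$}\ \big|\ \text{the splitting succeeds}\big).
\]
Furthermore, $\PP$ is stochastically dominated by the Poisson graph, and $C_{ij}$ is at most the $\PP$-probability that $i$ and $j$ are connected.
\end{theorem}

This compares the model with Bernoulli percolation with parameters $1-e^{-\beta_{ij}}$, uniformly in $n$. For large $n$, the token gives a much better bound (Section~\ref{sec:decay}):

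\begin{theorem}\label{thm:decay}
Suppose that $\sum_a\beta_{ia}\leq B<2n/3$ for every $i$. Then
\[
 C_{ij}\leq\Big(\frac{2B}{2n-B}\Big)^{\operatorname{dist}(i,j)},
\]
where the distance is measured in the graph of non-zero couplings.
\end{theorem}

\subsection{Spanning trees}

Let $w(G)>0$. A non-empty set $S$ of vertices is \emph{rigid} if it induces exactly $n(|S|-1)$ edges, that is, a disjoint union of $n$ spanning trees of $S$.\footnote{The name comes from body-bar frameworks \cite{Tay}.} The maximal rigid sets partition $V$, and we call them the \emph{rigid clusters}. For $n=1$ they are the trees of the forest. We prove in Section~\ref{sec:rigid}:

\begin{theorem}\label{thm:clusters}
Under $\PP$, condition on the rigid clusters and on the edges between different clusters. Then the graphs induced on the clusters are independent. On a cluster $S$, the induced graph is the superposition of $n$ independent spanning trees $T$ of $S$, each drawn with probability proportional to $\prod_{ij\in T}\beta_{ij}$. Moreover,
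\[
 \PP(\text{$i$ and $j$ lie in the same rigid cluster})\leq C_{ij}.
\]
\end{theorem}

\subsection{Origin}

The method comes from Panzer and Yeats \cite{PY}. They show that the number of partitions of a graph into $n$ spanning trees, which is a coefficient of the $n$th power of the Kirchhoff polynomial, obeys Martin's recursion. They then establish identities by checking the recursion on both sides and comparing base cases. In this way they find, for example, that the count is the same for all graphs $K\setminus v$ obtained from a $2n$-regular graph $K$.

In their setting, the deleted vertex absorbs the missing degree of the others, and transitions that create a self-loop at it are discarded. Our blanks play the role of edges to the deleted vertex, but two blanks may be matched with each other. We show that this change is exactly the effect of the curvature of $\HH^{0|2n}$. The count of \cite{PY} reappears as the part of $Z$ of top degree (Remark~\ref{rem:martin}).

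The recursion is available only at vertices of degree at most $2n$, whereas the graphs in \eqref{eq:Z} can have arbitrarily large degrees. The second ingredient is that this does not matter: a graph without a vertex of low degree has too many edges, and contributes zero.

\subsection{Conclusions}

The fermionic hyperbolic sigma models form a single family of random graph models, which begins with the arboreal gas. The spins express two notions of connectivity that agree for forests: the two-point function lies between the probability of a rigid connection and that of an ordinary one. In particular, any upper bound on $C_{ij}$ now also controls rigid clusters.

Localization removes $2|2$ dimensions at a time, so our representation concerns the targets $\HH^{k|2m}$ with $k$ even and $k<2m$. We have no result for odd $k$. Nor do we prove a phase transition for $n\geq2$. It would be interesting to know whether the token percolates at the same coupling as the rigid clusters.

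\medskip
Sections~\ref{sec:vertex} and \ref{sec:pos} contain the proof of the main theorem. Sections~\ref{sec:rigid} and \ref{sec:decay} both use Section~\ref{sec:two}, but can be read in either order.

\section{The vertex integral}\label{sec:vertex}

We first integrate out a single spin $u=(z,\xi,\eta)$. A \emph{supervector} is a triple $y=(y_0,\bar\theta,\theta)$, where $y_0$ is an even element of the Grassmann algebra and $\bar\theta,\theta$ are $n$-tuples of odd elements. The inner product
\[
 y\cdot y'=-y_0y_0'-\bar\theta\theta'-\bar\theta'\theta
\]
is symmetric and bilinear, and it takes even values.

\begin{lemma}\label{lem:power}
Let $\alpha$ be real, and let $y$ be a supervector that does not involve the generators of $u$. Then
\begin{equation}\label{eq:power}
 \int\dd u\,(\alpha+u\cdot y)^{2n}=(\alpha^2+y\cdot y)^n .
\end{equation}
In particular, $\int\dd u\,1=1$.
\end{lemma}

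\begin{proof}
Put $t=\xi\eta$, $\ell=\xi\theta+\bar\theta\eta$ and $\kappa=\bar\theta\theta$. Then $u\cdot y=-zy_0-\ell$ and $y\cdot y=-y_0^2-2\kappa$. Working with one pair $\xi^c,\eta^c$ at a time, we find
\[
 D\,e^{\lambda t+\ell}=\prod_{c=1}^n(\lambda-\bar\theta^c\theta^c)=\sum_{j=0}^n\lambda^{n-j}\frac{(-\kappa)^j}{j!}.
\]
Since $D(t^p\ell^q)=0$ unless $2p+q=2n$, this says that
\[
 D\big(t^{n-j}\ell^{2j}\big)=(n-j)!\,(2j)!\,\frac{(-\kappa)^j}{j!}.
\]
For any integer $b$, the binomial series reads
\[
 z^b=(1-2t)^{b/2}=\sum_{p\geq 0}\frac{t^p}{p!}\prod_{i=0}^{p-1}(2i-b).
\]
We apply it with $b=q-2j-1$ and $p=n-j$. For $0\leq q\leq2n$, the result is
\begin{equation}\label{eq:moment}
 D\Big(\frac{(u\cdot y)^q}{z}\Big)
 =(-1)^q\sum_{0\leq 2j\leq q}\frac{q!}{(q-2j)!\,j!}\,y_0^{q-2j}(-\kappa)^j\prod_{i=j}^{n-1}(2i+1-q).
\end{equation}

If $q$ is odd, then $j\leq(q-1)/2\leq n-1$. Every product in \eqref{eq:moment} therefore contains a zero factor. This is the step that requires $q\leq2n$.

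If $q=2k$, the product equals $(-1)^{k-j}(2k-2j-1)!!\,(2n-2k-1)!!$, with $(-1)!!=1$. Hence \eqref{eq:moment} becomes
\[
 (2n-2k-1)!!\,(2k)!\sum_{j=0}^k\frac{(-y_0^2/2)^{k-j}(-\kappa)^j}{(k-j)!\,j!}
 =(2n-2k-1)!!\,(2k-1)!!\,(y\cdot y)^k .
\]
Now expand the left-hand side of \eqref{eq:power} in powers of $\alpha$, and use
\[
 \binom{2n}{2k}\frac{(2k-1)!!\,(2n-2k-1)!!}{(2n-1)!!}=\binom nk.\qedhere
\]
\end{proof}

The even moments above are the classical moments of a sphere in $\mathbb{R}^N$, continued to $N=1-2n$; see \cite{DES} for integration over superspheres. Formula \eqref{eq:power} is also a fermionic counterpart of the basic conformal integral in \cite{SD}. We need it in polarized form.

\begin{proposition}\label{prop:wick}
Let $(\alpha_k,y_k)$ for $1\leq k\leq 2n$ be pairs as in Lemma~\ref{lem:power}. Then
\[
 \int\dd u\prod_{k=1}^{2n}(\alpha_k+u\cdot y_k)
 =\frac1{(2n-1)!!}\sum_\tau\prod_{\{k,l\}\in\tau}(\alpha_k\alpha_l+y_k\cdot y_l),
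\]
where $\tau$ runs over the perfect matchings of $\{1,\ldots,2n\}$.
\end{proposition}

\begin{proof}
Insert $(\alpha,y)=\sum_kx_k(\alpha_k,y_k)$ into \eqref{eq:power}, with real $x_k$, and compare the coefficients of $x_1\cdots x_{2n}$. On the left, the integral appears $(2n)!$ times. On the right, each matching appears $2^nn!$ times.
\end{proof}

Write $g_{ij}=-u_i\cdot u_j=1-s_{ij}$, so that $g_{jj}=1$. For a token on $i$, let $i_\tau$ denote its position after the transition $\tau$. If it is lost, we set $i_\tau=\dagger$ and $g_{\dagger j}=0$.

\begin{corollary}\label{cor:vertex}
Let $v$ be a vertex of $G$ without self-loops.
\begin{enumerate}
\item If $v$ has degree at most $2n$, then
\[
 \int\dd u_v\,s^G=\frac1{(2n-1)!!}\sum_\tau s^{G_\tau}.
\]
\item If $v$ is admissible for a token on $i\neq j$, then
\[
 \int\dd u_v\,g_{ij}s^G=\frac1{(2n-1)!!}\sum_\tau g_{i_\tau j}\,s^{G_\tau}.
\]
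\end{enumerate}
\end{corollary}

\begin{proof}
Assign the pair $(1,u_a)$ to the slot of an edge $va$, and the pair $(1,0)$ to a blank. These contribute the factors $s_{va}$ and $1$ to the integrand in Proposition~\ref{prop:wick}. On the right-hand side, two matched edges $va,vb$ give $s_{ab}$, and a pair that contains a blank gives $1$. This proves part 1, and also part 2 when $v\neq i$.

When $v=i$, assign $(0,-u_j)$ to the slot of the token. It contributes $g_{ij}$ to the integrand. Matched with an edge $va$ it gives $g_{aj}$, and matched with a blank it gives $0$.
\end{proof}

\section{Positivity}\label{sec:pos}

Call a graph \emph{sparse} if every non-empty set $S$ of vertices induces at most $n(|S|-1)$ edges. Taking $|S|=1$ shows that sparse graphs have no self-loops. We will see that only sparse graphs contribute, and that they always have a vertex to which Corollary~\ref{cor:vertex} applies.

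For $r\in S\subseteq V$, let $\II_S$ denote the ideal generated by the differences $\xi_i^c-\xi_r^c$ and $\eta_i^c-\eta_r^c$ with $i\in S\setminus\{r\}$. These are $2n(|S|-1)$ anticommuting elements, and therefore
\begin{equation}\label{eq:nil}
 \II_S^{\,2n(|S|-1)+1}=0 .
\end{equation}
Modulo $\II_S$, all spins in $S$ are equal to $u_r$.

\begin{lemma}\label{lem:nil}
If $i,j\in S$, then $s_{ij}\in\II_S^2$. Consequently, $s^G=0$ unless $G$ is sparse.
\end{lemma}

\begin{proof}
Using $z_i^2=1-2\xi_i\eta_i$, we can write
\begin{equation}\label{eq:square}
 s_{ij}=(\xi_i-\xi_j)(\eta_i-\eta_j)+\tfrac12(z_i-z_j)^2 .
\end{equation}
Each of these differences lies in $\II_S$. If $S$ induces more than $n(|S|-1)$ edges, then the product of their factors $s_{ij}$ vanishes by \eqref{eq:nil}.
\end{proof}

For $n=1$, this is the vanishing of products along cycles that underlies the forest expansion \cite{CJSSS,CSS}.

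\begin{lemma}\label{lem:low}
Let $G$ be sparse, and let $i\neq j$ be two of its vertices. Then $G$ has an admissible vertex for a token on $i$ with target $j$.
\end{lemma}

\begin{proof}
The degrees of the vertices other than $j$ add up to
\[
 |E(G)|+|E(G\setminus j)|\leq n(|V|-1)+n(|V|-2).
\]
After adding one for the token, the sum is still at most $2n(|V|-1)$. Hence one of its $|V|-1$ terms is at most $2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of part 1 of Theorem~\ref{thm:weights}]
We check that $G\mapsto\int s^G$ obeys the rules of Definition~\ref{def:w}. Rule 1 is the convention for an empty product. A graph as in rule 2 has a self-loop or more than $n|V|$ edges. It is not sparse, so $s^G=0$ by Lemma~\ref{lem:nil}. Rule 3 holds at every vertex of degree at most $2n$, by Corollary~\ref{cor:vertex}.

By induction on the number of vertices, every way of applying the rules returns the value $\int s^G$. Expanding the exponential in $Z$ gives \eqref{eq:Z}.
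\end{proof}

\begin{example}\label{ex:two}
Let $G$ consist of $k\leq n$ parallel edges. A transition avoids self-loops precisely when it matches every edge with a blank. There are $(2n-k)!/(2^{n-k}(n-k)!)$ such transitions. On two vertices, we therefore get
\[
 Z=\frac1{(2n-1)!!}\sum_{k=0}^n\frac{(2n-k)!}{2^{n-k}(n-k)!}\,\frac{\beta^k}{k!},
\]
a normalized reverse Bessel polynomial. For $n=2$ this is $1+\beta+\beta^2/3$.
\end{example}

One of the integrals is in fact redundant. This is the analogue of the independence of the deleted vertex in \cite{PY}, and it is proved in the same way.

\begin{proposition}\label{prop:pin}
For every vertex $r$ of $G$, the integral of $s^G$ over all spins other than $u_r$ is the constant $w(G)$.
\end{proposition}

\begin{proof}
If $G$ is not sparse, both sides are zero. If $G$ is sparse and $r$ is its only vertex, both sides are one. Otherwise, Lemma~\ref{lem:low} provides a vertex $v\neq r$ of degree at most $2n$. Both sides satisfy \eqref{eq:rec} at $v$, and the claim follows by induction.
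\end{proof}

\begin{remark}\label{rem:field}
An external field multiplies the integrand by $\exp(-\sum_ih_i(z_i-1))$, with $h_i\geq0$. Add a vertex $0$ with couplings $\beta_{i0}=h_i$. By Proposition~\ref{prop:pin}, we may omit the integral over $u_0$ and set $u_0=(1,0,0)$. Then $s_{i0}=1-z_i$ and $g_{i0}=z_i$. Our results thus cover external fields, and the magnetization is $\langle z_i\rangle=C_{i0}$.
\end{remark}

\section{The two-point function}\label{sec:two}

The numerator of $C_{ij}$ has the coefficients
\begin{equation}\label{eq:sigma}
 \sigma_{ij}(G)=\int g_{ij}s^G=w(G)-w(G+ij),
 \qquad\text{so that}\qquad
 C_{ij}=\frac1Z\sum_G\sigma_{ij}(G)\frac{\beta^G}{G!}.
\end{equation}

\begin{proposition}\label{prop:token}
The splitting of $G$ with a token on $i$ succeeds with probability $w(G)$. The probability that it succeeds and the token reaches $j$ is $\sigma_{ij}(G)$.
\end{proposition}

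\begin{proof}
We use induction on the number of vertices. If $i=j$, then the token has arrived, and $\sigma_{jj}(G)=w(G)$. Let $i\neq j$. If the experiment fails at once, then $G$ is not sparse by Lemma~\ref{lem:low}. In this case $w(G)=\sigma_{ij}(G)=0$.

Otherwise an admissible vertex $v$ is removed. For the resulting graph $G_\tau$, the slot of the token acts as a blank. So the probability of success is the average of $w(G_\tau)$, which is $w(G)$. The probability of success and arrival is the average of $\sigma_{i_\tau j}(G_\tau)$, where a lost token contributes zero. This is $\sigma_{ij}(G)$ by part 2 of Corollary~\ref{cor:vertex}.
\end{proof}

In particular, $0\leq\sigma_{ij}(G)\leq w(G)$. By \eqref{eq:sigma}, this proves part 2 of Theorem~\ref{thm:weights}. It follows that $w(G+H)=0$ whenever $w(G)=0$, where $G+H$ denotes the superposition of two graphs on $V$. Theorem~\ref{thm:main} now gives the full dictionary:

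\begin{corollary}\label{cor:dict}
For every graph $H$ on $V$,
\[
 \langle s^H\rangle=\EE\Big[\frac{w(G+H)}{w(G)}\Big]\in[0,1],
\]
where $G$ is drawn from $\PP$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The Poisson graph equals $G$ with probability $e^{-\sum\beta_{ij}}\beta^G/G!$. The first claim therefore follows from \eqref{eq:Z}, \eqref{eq:sigma} and Proposition~\ref{prop:token}.

The density of $\PP$ with respect to the Poisson graph is proportional to $w(G)$, which decreases in every multiplicity $m_{ij}$. By Harris' inequality \cite{Harris}, a bounded decreasing function and a bounded increasing function of independent real variables have non-positive covariance. Hence every increasing event is at most as likely under $\PP$ as it is for the Poisson graph.

Finally, a transition never joins different components, and the token moves along edges. So $\sigma_{ij}(G)=0$ if $i$ and $j$ are not connected in $G$. For all other graphs we use $\sigma_{ij}(G)\leq w(G)$.
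\end{proof}

\begin{example}
Continuing Example~\ref{ex:two} with $n=2$, the token crosses a single edge in one of the three transitions. For a double edge, it crosses in both transitions that succeed. Hence $C_{12}=(\beta/3+\beta^2/3)/Z$, in agreement with $C_{12}=1-\partial_\beta\log Z$.
\end{example}

\section{Rigid clusters}\label{sec:rigid}

Let $N_n(H)$ denote the number of ordered partitions of the edges of $H$ into $n$ spanning trees.

\begin{lemma}\label{lem:tight}
If a graph $H$ has vertex set $S$ and $n(|S|-1)$ edges, then
\[
 w(H)=\frac{N_n(H)}{\big((2n-1)!!\big)^{|S|-1}} .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:pin}, we may set the generators of one vertex $r$ to zero and integrate over the other spins. This leaves $2n(|S|-1)$ generators. The first term in \eqref{eq:square} has degree two, and the second has only terms of degree at least four. The product of the first terms over all edges already has top degree. We may thus drop the second terms, and replace the factors $1/z_i$ in \eqref{eq:int} by $1$.

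Expanding the product assigns a colour $c\in\{1,\ldots,n\}$ to every edge. The set $T$ of edges with colour $c$ contributes the top coefficient of
\[
 \prod_{ij\in T}(\xi_i^c-\xi_j^c)(\eta_i^c-\eta_j^c).
\]
This vanishes unless $|T|=|S|-1$. In that case it is the square of a maximal minor of the reduced incidence matrix, which is $1$ for a spanning tree and $0$ otherwise.
\end{proof}

\begin{remark}\label{rem:martin}
Let $K$ be $2n$-regular, without self-loops, and with $m\geq3$ vertices. Panzer and Yeats \cite{PY} prove that $N_n(K\setminus v)=n!\,\mathsf{M}(K)$, where $\mathsf{M}$ is the Martin invariant. Therefore
\[
 w(K\setminus v)=\frac{n!\,\mathsf{M}(K)}{\big((2n-1)!!\big)^{m-2}}.
\]
For $n=2$, the value $\mathsf{M}(K_5)=6$ gives $w(K_4)=4/9$.
\end{remark}

\begin{proof}[Proof of part 3 of Theorem~\ref{thm:weights}]
Nash-Williams' theorem \cite{NW} states that a graph is sparse if and only if its edges can be partitioned into $n$ forests. If $w(G)>0$, then $G$ is sparse by Lemma~\ref{lem:nil}.

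Conversely, given $n$ such forests, extend each of them to a spanning tree by adding new edges. The resulting graph $G'$ has $N_n(G')>0$. By part 2 and Lemma~\ref{lem:tight}, we get $w(G)\geq w(G')>0$.
\end{proof}

Let $G$ be sparse, and let $e(S)$ count the edges induced by $S$. If two rigid sets $S$ and $S'$ meet, then
\[
 e(S\cup S')\geq e(S)+e(S')-e(S\cap S')\geq n(|S\cup S'|-1),
\]
so their union is rigid. The rigid clusters thus partition $V$, as claimed in the introduction. Since $G+ij$ fails to be sparse exactly when some rigid set contains $i$ and $j$, we also have
\begin{equation}\label{eq:same}
 \text{$i$ and $j$ lie in the same rigid cluster}\quad\Longleftrightarrow\quad w(G+ij)=0 .
\end{equation}

Like the Martin invariant at a minimal edge cut \cite{PY}, the weight factorizes.

\begin{lemma}\label{lem:product}
Suppose that a non-empty set $S$ induces a subgraph $H$ of $G$ with exactly $n(|S|-1)$ edges. Let $G/S$ arise by deleting these edges and identifying $S$ to one vertex. Then
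\[
 w(G)=w(H)\,w(G/S).
\]
\end{lemma}

\begin{proof}
Fix $r\in S$. By Lemma~\ref{lem:nil} and \eqref{eq:nil}, the product $s^H$ annihilates $\II_S$. In the remaining factors of $s^G$, we may therefore replace every $u_i$ with $i\in S$ by $u_r$. This shows that $s^G=s^Hs^{G/S}$, where the second factor does not involve the spins in $S\setminus\{r\}$. Integrating over those spins gives $w(H)\,s^{G/S}$, by Proposition~\ref{prop:pin}. Now integrate over the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}]
Fix a partition $S_1,\ldots,S_p$ of $V$ and the edges between its parts. Let $Q$ be the graph obtained by contracting the parts. Complete these data to a graph $G$ by choosing a graph $H_k$ with $n(|S_k|-1)$ edges on each $S_k$. By Lemma~\ref{lem:product},
\[
 w(G)=w(Q)\prod_kw(H_k)\qquad\text{and}\qquad w(G+ij)=w(Q+ij)\prod_kw(H_k)
\]
for $i$ and $j$ in different parts. Suppose that $w(G)>0$. By \eqref{eq:same}, whether the parts are the rigid clusters of $G$ depends on $Q$ alone.

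The conditional law of $(H_1,\ldots,H_p)$ is therefore a product. By Lemma~\ref{lem:tight}, its factors are proportional to $N_n(H)\beta^H/H!$. The number of $n$-tuples of spanning trees of the complete graph on $S_k$ with superposition $H$ is $N_n(H)/H!$. This identifies the law of $H_k$.

For the last claim, \eqref{eq:same} shows that $\sigma_{ij}(G)=w(G)$ whenever $i$ and $j$ lie in the same rigid cluster. All other terms in \eqref{eq:sigma} are non-negative.
\end{proof}

\section{Exponential decay}\label{sec:decay}

For ordinary $O(N)$ spins, mean-field bounds follow from local Ward identities \cite{AS}. We use the same strategy, with the recursion supplying the necessary inequality. Fix the target $j$, and abbreviate $\sigma_i=\sigma_{ij}$ and $\sigma_\dagger=0$.

\begin{lemma}\label{lem:ward}
Let $G$ have no self-loops, and let $i\neq j$. Then
\[
 2n\,\sigma_i(G)=\sum_{e=ia}\big(\sigma_i(G)-\sigma_i(G-e)+\sigma_a(G-e)\big),
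\]
where the sum runs over the edges of $G$ at $i$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:pin}, we may set $u_j=(1,0,0)$ and integrate over the other spins only. Then $g_{aj}=z_a$ for all $a$.

Let $\mathcal N$ be the derivation that multiplies a monomial by its degree in the generators of $u_i$. Since $D_i$ extracts the part of degree $2n$, the definition \eqref{eq:int} gives
\[
 2n\int\dd u_i\,z_i\,s^G=\int\dd u_i\,z_i\,\mathcal Ns^G .
\]
From $\mathcal Nz_i=z_i-1/z_i$ we obtain $\mathcal Ns_{ia}=u_i\cdot u_a+z_a/z_i$, and hence
\[
 z_i\,\mathcal Ns_{ia}=z_is_{ia}-z_i+z_a .
\]
Apply the product rule to $s^G$ and integrate over the remaining spins.
\end{proof}

The next lemma bounds the help that the token can get from one additional edge.

\begin{lemma}\label{lem:edge}
For every graph $G$ and all vertices $i,a,b$,
\[
 \sigma_i(G+ab)\leq\sigma_i(G)+\sigma_a(G)+\sigma_b(G).
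\]
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $j\in\{i,a,b\}$, then the right-hand side is at least $w(G)$, and $w(G)\geq w(G+ab)\geq\sigma_i(G+ab)$. If $G+ab$ is not sparse, the left-hand side is zero.

In all other cases, Lemma~\ref{lem:low} gives a vertex $v$ that is admissible in $G+ab$ for a token on $i$. Besides blanks and edges of $G$, its slots include one for the token if $v=i$, and one for the edge $ab$ if $v\in\{a,b\}$. Treating these two slots as blanks, every transition $\tau$ also defines a graph $G_\tau$.

Define $i'$ as follows. If $v\neq i$, put $i'=i$. If $v=i$ and the slot of the token is matched with an edge of $G$, let $i'$ be the other end of that edge. Otherwise put $i'=\dagger$. Define $a'$ and $b'$ in the same way, using the slot of $ab$. By Corollary~\ref{cor:vertex}, the right-hand side of the claim is the average over $\tau$ of
\[
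 R_\tau=\sigma_{i'}(G_\tau)+\sigma_{a'}(G_\tau)+\sigma_{b'}(G_\tau).
\]
The left-hand side is the average of a quantity $L_\tau$, given by the first of these cases that applies:
\begin{itemize}
\item The token is matched with the edge $ab$, say at $v=a$. It moves to $b=b'$, and $L_\tau=\sigma_{b'}(G_\tau)$.
\item The token is matched with a blank. Then $L_\tau=0$.
\item The edge $ab$ is matched with a blank. It disappears, and $L_\tau=\sigma_{i'}(G_\tau)$.
\item None of $i',a',b'$ is $\dagger$. Then $L_\tau=\sigma_{i'}(G_\tau+a'b')$.
\end{itemize}
In the first three cases, $L_\tau\leq R_\tau$ because all terms of $R_\tau$ are non-negative. In the last case, this is the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $i\neq j$. For an edge $e=ia$ of $G$, Lemma~\ref{lem:edge} gives $\sigma_i(G)\leq2\sigma_i(G-e)+\sigma_a(G-e)$. Inserting this into the right-hand side of Lemma~\ref{lem:ward}, we find
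\[
 2n\,\sigma_i(G)\leq\sum_{e=ia}\big(\sigma_i(G-e)+2\sigma_a(G-e)\big).
\]
Multiply by $\beta^G/G!$ and sum over $G$. The $m_{ia}$ choices of $e$ turn into a factor $\beta_{ia}$, so that
\[
 2n\,C_{ij}\leq\sum_a\beta_{ia}\,(C_{ij}+2C_{aj}).
\]
Since all correlations are non-negative, $C_{ij}$ is at most $2B/(2n-B)$ times the largest $C_{aj}$ among the neighbours $a$ of $i$. Iterate this $\operatorname{dist}(i,j)$ times and use $C_{aj}\leq1$.
\end{proof}

\begin{remark}
We do not expect the constant $2/3$ to be optimal, but the order of the range in $n$ is. Sparse graphs have $m_{ij}\leq n$, and therefore
\[
 C_{ij}=1-\frac{\EE[m_{ij}]}{\beta_{ij}}\geq1-\frac{n}{\beta_{ij}} .
\]
So no bound $C_{ij}\leq\lambda^{\operatorname{dist}(i,j)}$ with a fixed $\lambda<1$ can hold for couplings much larger than $n$.
\end{remark}

\end{document}
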